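\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lm}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}

\newcommand\f[1]{\mathfrak{#1}}
\newcommand\seq{\subseteq}
\newcommand\ident{1\text{'}}
\newcommand\rp{\mathbin{;}}

\begin{document}

\title[Boolean monoids of relations]{Boolean monoids of relations cannot be axiomatized with finitely many variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A \textit{Boolean monoid of relations} is a Boolean algebra of binary relations that contains the identity relation and is closed under composition. It has all the operations of a set relation algebra except converse. Hirsch and Hodkinson asked whether the representable relation algebras can be axiomatized by a set of first-order sentences in which only finitely many variables occur.

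We answer the converse-free form of this question negatively. For each $k$, two countable algebras are constructed that satisfy the same $k$-variable sentences, even in infinitary logic. The first is isomorphic to a Boolean monoid of relations. The second has no representation that preserves just union, intersection, and composition. No bound is placed on the depth or the alternation of quantifiers. The conclusion holds for every signature between that of distributive lattice-ordered semigroups and that of Boolean monoids with domain, range, and transitive closure.
\end{abstract}
\maketitle

\section{Introduction}

In \cite{ag}, Andr\'eka and Givant construct a finite coset relation algebra that is not representable. Their proof extracts from any representation a \textit{scaffold}, that is, a system of atoms that fit together on all triangles, and then shows that no scaffold exists. Tarski's axioms are unable to detect this defect. How complicated must a set of axioms be if it is to detect every defect of this kind?

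Monk \cite{monk} proved that finitely many axioms do not suffice for the representable relation algebras, and J\'onsson \cite{jon} proved that equations in finitely many variables do not suffice. Andr\'eka \cite{and} showed that finite axiomatizability already fails for algebras of relations under union, intersection, and composition. These results leave room for an infinite set of first-order axioms that reuse a fixed finite stock of variables. Whether there is such a set for the representable relation algebras is Problem 1 of Hirsch and Hodkinson \cite[p.~625]{hh}.

The closest work on this problem is that of Egrot and Hirsch. They prove in \cite{eh1} that the quantifier depth of the axioms must be unbounded, and that finitely many variables do not suffice if the variables range only over atoms. They also identify the main difficulty. A variable ranging over a Boolean algebra can hold an arbitrarily large set of atoms, and two such variables already determine the size of a finite algebra. This led them to study games in which the players color sets \cite{eh2,eh3}.

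In this paper, that difficulty is overcome for the calculus of relations without converse. We prove that \textit{the class of representable Boolean monoids has no first-order axiomatization with finitely many variables} (Theorem~\ref{T:main}). The question for the full signature, with converse, is not settled here.

Our two algebras differ in that only one of them has a scaffold, in a sense analogous to that of \cite{ag}. The main new step is a way of hiding the scaffold from set variables. Its points are placed on a very tall tree. In any coloring with few colors, most points see their own color again in every direction below them. Such points can be folded down the tree with so much freedom that any small part of the structure folds consistently, although the whole does not.

Two further ingredients are adapted from elsewhere. The pigeonhole principle on an expander, and the closure argument that goes with it, come from proof complexity \cite{bw,ar}. The passage from homomorphisms to a back-and-forth system is in the spirit of Rossman's co-retracts \cite{ros} and of projective Fra\"iss\'e limits \cite{is}. Inverse limits of finite graphs were applied to relation algebras in \cite{hv}.

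The next section reviews the required notions. The third section contains the folding argument, and the fourth turns it into a back-and-forth property of two fields of sets. The algebras are constructed in the fifth section, where it is determined which of them is representable. The last section contains the main theorem. Apart from Hall's marriage theorem, the article is self-contained. General background may be found in \cite{hh}.

\section{Boolean monoids}

A \textit{Boolean monoid of relations} is a set of subrelations of an equivalence relation $1$ that contains $1$, the empty relation $0$, and the identity relation $\ident$ on the base set, and that is closed under union $+$, intersection $\cdot\,$, complement $-$ relative to $1$, and composition $\rp\,$. The domain and range operations are defined by the terms
\[\operatorname{dom}a=\ident\cdot(a\rp 1)\qquad\text{and}\qquad \operatorname{ran}a=\ident\cdot(1\rp a),\]
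and $a^+$ denotes the transitive closure of $a$. For a set $\tau$ of these operations, let $\mathsf R(\tau)$ be the class of algebras isomorphic to a set of relations closed under the operations in $\tau$. Its members are said to be \textit{representable}. In an abstract algebra, unbracketed relative products are associated to the left.

A \textit{$k$-variable formula} is one whose variables, free or bound, are among $v_1,\dots,v_k$. A variable may be quantified any number of times. We also permit infinite conjunctions and disjunctions, so the $k$-variable first-order formulas are a special case. The following criterion is standard, and is proved by induction on formulas.

\begin{lm}\label{L:bf}
Let $I$ be a non-empty set of pairs $(\bar a,\bar b)$ of $k$-tuples from similar algebras $\f A$ and $\f B$. Suppose that each pair in $I$ satisfies these conditions.
\begin{enumerate}
\item[(i)] The tuples $\bar a$ and $\bar b$ satisfy the same equations.
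\item[(ii)] Whenever one entry of either tuple is replaced by an arbitrary element, the corresponding entry of the other can be replaced so that the new pair is in $I$.
\end{enumerate}
Then $\f A$ and $\f B$ satisfy the same $k$-variable sentences.
\end{lm}

\section{Folding}

Fix a positive integer $k$, and put
\[K=4^k,\qquad t=2^{27}K,\qquad M=8^t,\qquad N=tM,\qquad \ell=128KM=2^{-20}N.\]
A \textit{node} is a word of length at most $t$ in the letters $1,\dots,8$. Every node is counted as an extension of itself. Let $G$ be a set of \textit{points}, each located at a node, with exactly $8^{t-i}$ points at each node of length $i$. The $M$ points at nodes of length $t$ are called \textit{leaves}. The remaining $N$ points are called \textit{pigeons}, and $V$ denotes the set of pigeons. Fix also a set of $N/2$ \textit{holes}.

\begin{lm}[Expansion Lemma]\label{L:exp}
Holes $h(x,1),\dots,h(x,8)$ can be assigned to each pigeon $x$ in such a way that, for every set $T$ of at most $2\ell$ pigeons, the set
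\[h[T]=\{h(x,a):x\in T\text{ and }1\le a\le 8\}\]
has at least $6|T|$ elements.
\end{lm}

\begin{proof}
Choose the holes independently and uniformly at random. For a set $T$ of size $j$, reveal its $8j$ holes one at a time. Each repeats an earlier one with conditional probability at most $16j/N$. If $|h[T]|<6j$, then there are at least $2j$ repetitions. For $1\le j\le 2\ell=2^{-19}N$, the probability that this happens for some $T$ of size $j$ is at most
\[(eN/j)^j\,2^{8j}\,(16j/N)^{2j}=(2^{16}ej/N)^j\le (e/8)^j.\]
The sum of these bounds is less than $1$.
\end{proof}

Fix such an assignment. Let $x$ be a pigeon at a node of length $i$, and let $u$ be any point. Put
\[H_x(u)=\begin{cases}\{h(x,a)\}&\text{if the node of $u$ has an $(i+1)$st letter, and it is $a$,}\\ h[\{x\}]&\text{if the node of $u$ has length at most $i$.}\end{cases}\]
These sets are non-empty, and
\begin{equation}\label{E:mono}
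H_x(u')\seq H_x(u)\quad\text{whenever the node of $u'$ extends the node of $u$.}
\end{equation}

\begin{df}
A \textit{structure} is a set with a binary relation $E_{xy}$ for each pair $x,y$ in $V$. It is \textit{total} if the domain and the range of each $E_{xy}$ are the whole set. A \textit{scaffold} in it is a system $\langle u_x:x\in V\rangle$ such that $(u_x,u_y)\in E_{xy}$ for all $x$ and $y$.

Make $G$ into a structure by taking $E_{xx}$ to be equality, and putting
\[E_{xy}=\{(u,v):H_x(u)\cap H_y(v)=\varnothing\}\cup\{(x,y)\}\]
for $x\ne y$. A \textit{piece} is an induced substructure of $G$ that contains all the leaves and has at most $\ell$ points.\qed
\end{df}

\begin{lm}[Scaffold Lemma]\label{L:scaf}
The structure $G$ and all pieces are total. There is a scaffold in $G$, but there is none in any disjoint union of pieces.
\end{lm}

\begin{proof}
For $x\ne y$, the set $h[\{x,y\}]$ has at least twelve elements, so some $h(y,a)$ is not in $h[\{x\}]$. The leaf $v$ at the node $aa\dots a$ then satisfies $(u,v)\in E_{xy}$ for every $u$. Since $E_{yx}$ is the converse of $E_{xy}$, totality follows. Taking $u_x=x$ gives a scaffold in $G$.

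A scaffold in a disjoint union of pieces must lie in a single piece $F$. If $x$ is not in $F$, then $u_x\ne x$. The sets $H_x(u_x)$, for $x$ in $V\setminus F$, are therefore pairwise disjoint. They are also non-empty, so $N-\ell\le N/2$, which is false.
\end{proof}

A \textit{coloring} of a structure is a function from it to a finite set of colors. If $\chi$ is a coloring of $X$ and $Y\seq X$, then $(X,\chi,Y)$ denotes $X$ with the coloring that records both $\chi$ and membership in $Y$. A \textit{homomorphism} is a function that maps each relation $E_{xy}$ into the corresponding relation. Write
\[(X,\chi)\preceq(X',\chi')\]
if every substructure of $X$ with at most $\ell$ points has a color-preserving homomorphism into $X'$, and write $\approx$ if this holds in both directions.

The relation $\preceq$ is transitive, and it holds whenever there is a color-preserving homomorphism. A disjoint union is $\preceq$ a given colored structure just in case each of its summands is.

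\begin{theorem}[Folding Theorem]\label{T:fold}
Let $C$ be either $G$ or a piece, and let $\chi$ be a coloring of $C$ with at most $K$ colors. There is a piece $F\seq C$ such that, for every $Y\seq F$, there is a $Z\seq C$ with
\[(C,\chi,Z)\preceq(F,\chi,Y).\]
In particular, $(C,\chi)\preceq(F,\chi)$.
\end{theorem}

\begin{proof}
If $C$ is a piece, take $F=C$ and $Z=Y$. Assume that $C=G$.

The first step is to find a small set that represents all colors below all nodes. Let $\Gamma(\nu)$ be the set of colors of the points whose nodes extend $\nu$. Call a node $\nu$ of length less than $t$ \textit{unstable} if $\Gamma(\nu a)\ne\Gamma(\nu)$ for some letter $a$. Along any branch of the tree, the sets $\Gamma(\nu)$ decrease, and they do so strictly at most $K-1$ times. A uniformly random branch that has reached an unstable node makes a strict decrease at the next step with probability at least $1/8$. Taking expectations gives
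\[\sum\{8^{-|\nu|}:\nu\text{ is unstable}\}\le 8(K-1).\]
Consequently, the set $F_0$ consisting of the leaves and the points at unstable nodes has at most $8KM$ elements. Moreover,
\begin{equation}\label{E:rep}
\text{each color in $\Gamma(\nu)$ occurs at a point of $F_0$ whose node extends $\nu$.}
\end{equation}
Indeed, among the points of that color whose nodes extend $\nu$, one with a longest node is either a leaf or is at an unstable node.

The second step is to enlarge $F_0$ so that enough holes remain for the pigeons outside it. Call a set $T$ of at most $2\ell$ pigeons \textit{deficient} if
\[|h[T]\setminus h[F_0\cap V]|\le 5|T|.\]
The empty set is deficient. By Lemma~\ref{L:exp}, every deficient set satisfies $6|T|\le 5|T|+8|F_0|$, and hence $|T|\le 8|F_0|$. Choose a deficient set $T$ of the largest size, and put $F=F_0\cup T$. Then $|F|\le 72KM\le\ell$, so $F$ is a piece. If $U$ is a non-empty set of at most $\ell$ pigeons outside $F$, then $T\cup U$ has at most $2\ell$ elements and is not deficient. Subtract the inequality for $T$ to obtain
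\begin{equation}\label{E:room}
|h[U]\setminus h[F\cap V]|>5|U|.
\end{equation}

Now let $Y\seq F$ be given. A point $x$ outside $F$ is a pigeon whose node $\nu$ is not unstable. For each letter $a$, use \eqref{E:rep} to choose a point $g(x,a)$ in $F_0$ that has the same color as $x$ and whose node extends $\nu a$. There is a set $J_x$ of four letters for which the points $g(x,a)$ are either all in $Y$ or all outside $Y$. Put $x$ into $Z$ just in case they are all in $Y$. On $F$, let $Z$ agree with $Y$.

Consider a subset $D$ of $G$ with at most $\ell$ points. To each $x$ in $D\setminus F$, assign the list
\[L_x=\{h(x,a):a\in J_x\}\setminus h[F\cap V].\]
Restricting to $J_x$ removes at most four holes per pigeon. By \eqref{E:room}, the union of any $j$ of these lists therefore has at least $j$ elements. Hall's theorem supplies letters $a_x\in J_x$ such that the holes $h(x,a_x)$ are distinct and lie outside $h[F\cap V]$. Define $\pi:D\to F$ by fixing the points of $D\cap F$ and putting $\pi(x)=g(x,a_x)$ for the others. This function preserves $\chi$, and $u\in Z$ if and only if $\pi(u)\in Y$.

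It remains to check that $\pi$ preserves $E_{xy}$ for $x\ne y$. Pairs $(u,v)$ for which $H_x(u)$ and $H_y(v)$ are disjoint are preserved, by \eqref{E:mono}. The only other pair is $(x,y)$. It is fixed if $x$ and $y$ are both in $F$. Otherwise, say $x\notin F$. Then $H_x(\pi(x))=\{h(x,a_x)\}$, while $H_y(\pi(y))$ is either $\{h(y,a_y)\}$ or a subset of $h[F\cap V]$. In both cases the two sets are disjoint.
\end{proof}

\section{Two fields of sets}

Let $X_0^-$ be the disjoint union of all pieces, and let $X_0^+$ be the disjoint union of $X_0^-$ and $G$. Starting from either of these structures as $X_0$, construct finite structures $X_0\seq X_1\seq\cdots$ as follows. To obtain $X_{n+1}$, add to $X_n$ one new disjoint copy of $F$ for every triple $(F,g,Z)$ in which $F$ is a piece, $g:F\to X_n$ is a homomorphism, and $Z\seq F$.

There is a homomorphism from $X_{n+1}$ onto $X_n$ that fixes $X_n$ and acts as $g$ on the summand belonging to $(F,g,Z)$. Let $X$ be the union of the structures $X_n$. Composing these homomorphisms gives retractions $\rho_n:X\to X_n$.

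A subset or a coloring of $X$ is \textit{determined at level $n$} if it does not distinguish between points with the same image under $\rho_n$. It is then determined at all higher levels. Call it \textit{admissible} if it is determined at some level. The admissible subsets form a countable field of sets. If $\chi$ is determined at level $n$, then the inclusion and $\rho_n$ show that $(X_n,\chi)\approx(X,\chi)$.

Denote the two resulting structures by $X^-$ and $X^+$. Both are countably infinite and total. With constant colorings, $X_0^-\approx X_0^+$, by the Folding Theorem, and therefore
\begin{equation}\label{E:start}
X^-\approx X^+.
\end{equation}

\begin{theorem}[Extension Theorem]\label{T:ext}
Let $X$ and $X'$ be $X^-$ and $X^+$, in either order. Suppose that $\chi$ and $\chi'$ are admissible colorings of them, using the same set of at most $K/2$ colors, and that $(X,\chi)\approx(X',\chi')$. For every admissible $Y\seq X$, there is an admissible $Y'\seq X'$ such that
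\[(X,\chi,Y)\approx(X',\chi',Y').\]
\end{theorem}

\begin{proof}
Choose $n$ so that $\chi$, $\chi'$, and $Y$ are determined at level $n$. Call a subset $Z$ of a summand $C$ of $X'_{n+1}$ \textit{safe} if $(C,\chi',Z)\preceq(X,\chi,Y)$.

Every summand has a safe subset. Indeed, let $F\seq C$ be the piece given by the Folding Theorem for $\chi'$. Since $F$ has at most $\ell$ points, there is a color-preserving homomorphism $g$ from $(F,\chi')$ into $(X,\chi)$. The Folding Theorem now yields a set $Z$ with
\[(C,\chi',Z)\preceq(F,\chi',g^{-1}[Y])\preceq(X,\chi,Y).\]

Choose a safe subset of each summand of $X'_{n+1}$. In the summand added to $X'_n$ for a triple $(F,g,Z)$, choose $Z$ itself whenever it is safe. Let $Y'$ be the inverse image under $\rho_{n+1}$ of the union of the chosen sets. Then
\[(X',\chi',Y')\approx(X'_{n+1},\chi',Y')\preceq(X,\chi,Y).\]

For the reverse direction, consider a summand $C$ of $X_n$. The coloring $(\chi,Y)$ has at most $K$ colors, so there is a piece $F\seq C$ with $(C,\chi,Y)\preceq(F,\chi,Y)$. By hypothesis, $(F,\chi)$ has a color-preserving homomorphism into $(X',\chi')$. Compose it with $\rho_n$ to obtain such a homomorphism $g$ into $X'_n$. On the summand belonging to $(F,g,Y\cap F)$, the coloring $\chi'$ is a copy of $\chi$. The set $Y\cap F$ is therefore safe there, and was chosen. Thus, $(F,\chi,Y)$ embeds into $(X',\chi',Y')$. As $C$ was arbitrary,
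\[(X,\chi,Y)\approx(X_n,\chi,Y)\preceq(X',\chi',Y').\qedhere\]
\end{proof}

\section{The algebras}

Let $X$ be $X^-$ or $X^+$. We define an algebra whose elements are sets of \textit{types}. The types in $\Omega_{ij}$ are intended to describe pairs that lead from the $i$th to the $j$th of five layers. Take new symbols $*$, $\bullet$, and $\iota$, and put
\begin{gather*}
\Omega_{13}=\Omega_{35}=X\cup\{*\},\qquad \Omega_{15}=(V\times V)\cup\{*\},\\
\Omega_{12}=\Omega_{14}=\Omega_{25}=\Omega_{45}=V\cup\{*\},\qquad \Omega_{23}=\Omega_{24}=\Omega_{34}=\{\bullet,*\},\\
\Omega_{ii}=\{\iota,*\},\qquad \Omega_{ij}=\{*\}\quad\text{for }i>j.
\end{gather*}
Let $\Omega$ be the disjoint union of these twenty-five sets. When necessary, write $\alpha_{ij}$ for the copy of $\alpha$ in $\Omega_{ij}$, and also for its singleton.

\begin{df}\label{D:cons}
Consider a triple $(\alpha,\beta,\gamma)$ in $\Omega_{ij}\times\Omega_{jl}\times\Omega_{il}$. If $\alpha=\iota$, it is \textit{consistent} just in case $\beta=\gamma$. If $\beta=\iota$, it is consistent just in case $\alpha=\gamma$. Otherwise, it is consistent unless it violates a requirement in the following table.
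\[\begin{array}{l|l}
ijl&\text{requirement}\\ \hline
124&\text{if $\beta=\bullet$, then $\alpha=\gamma$}\\
245&\text{if $\alpha=\bullet$, then $\beta=\gamma$}\\
125,\ 145&\text{if $\alpha\ne *$ and $\beta\ne *$, then $\gamma=(\alpha,\beta)$}\\
123,\ 345&\text{if $\alpha\ne *$ and $\beta\ne *$, then $\gamma\ne *$}\\
135&\text{if $\alpha\ne *$, $\beta\ne *$, and $\gamma=(x,y)$, then $(\alpha,\beta)\in E_{xy}$}
\end{array}\]
Triples whose indices do not have the pattern $ij,jl,il$ are not consistent.\qed
\end{df}

For $a\seq\Omega$, let $a^L$ and $a^R$ be its traces on the copies of $X$ in $\Omega_{13}$ and $\Omega_{35}$, and let $a^\circ$ be the rest of $a$. The universe of the algebra $\f A[X]$ consists of the sets $a$ for which $a^L$ and $a^R$ are admissible. Its Boolean operations are the set-theoretic ones, $\ident$ is the set of the five types $\iota_{ii}$, and
\[a\rp b=\{\gamma:(\alpha,\beta,\gamma)\text{ is consistent for some }\alpha\in a\text{ and }\beta\in b\}.\]
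The trace $(a\rp b)^L$ is a union of some of the sets $a^L$, $b^L$, and $X$, and similarly on the right. Hence the universe is closed under relative multiplication. Write $\f A^-$ and $\f A^+$ for the two countable algebras obtained in this way.

\begin{theorem}[Non-representation Theorem]\label{T:nonrep}
The reduct of $\f A^-$ to the operations $+$, $\cdot\,$, and $\rp$ is not representable.
\end{theorem}

\begin{proof}
Let $x,y$ range over $V$, and $u,v$ over the finite structure $X_0^-$. Consider the following implication. If
\begin{equation}\label{E:prem}
a_x\rp s\le\sum_u c_u\qquad\text{and}\qquad s'\rp b_y\le\sum_v c'_v
\end{equation}
for all $x$ and $y$, then
\begin{multline}\label{E:conc}
\Bigl(\prod_x (d\rp a_x)\Bigr)\rp\bigl(m\cdot(s\rp s')\bigr)\rp\Bigl(\prod_y (b_y\rp d')\Bigr)\\
\le\sum_{x,y}\ \sum_{(u,v)\notin E_{xy}} d\rp\bigl((a_x\rp m\rp b_y)\cdot(c_u\rp c'_v)\bigr)\rp d'.
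\end{multline}

This implication is true of arbitrary binary relations. To see this, let $(z,z')$ belong to the left side of \eqref{E:conc}. There are elements $o,o',q,p_x,r_y$ such that
\begin{gather*}
(z,p_x)\in d,\quad (p_x,o)\in a_x,\quad (o,o')\in m,\quad (o',r_y)\in b_y,\quad (r_y,z')\in d',\\
(o,q)\in s,\qquad (q,o')\in s'.
\end{gather*}
By \eqref{E:prem}, there are $u_x$ and $v_y$ with $(p_x,q)\in c_{u_x}$ and $(q,r_y)\in c'_{v_y}$. Suppose that $(u_x,v_y)\in E_{xy}$ for all $x$ and $y$. Then $u_x=v_x$, because $E_{xx}$ is equality, and these elements form a scaffold in $X_0^-$. This contradicts Lemma~\ref{L:scaf}. Some pair $(u_x,v_y)$ is therefore outside $E_{xy}$, and $(z,z')$ belongs to the corresponding summand on the right.

In $\f A^-$, take
\begin{gather*}
a_x=x_{12},\quad b_y=y_{45},\quad d=*_{21},\quad d'=*_{54},\\
s=\bullet_{23},\quad s'=\bullet_{34},\quad m=\bullet_{24},
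\end{gather*}
and let $c_u$ and $c'_u$ be the copies of $\rho_0^{-1}(u)$ in $\Omega_{13}$ and $\Omega_{35}$. The inclusions \eqref{E:prem} hold by the requirements for $123$ and $345$. The left side of \eqref{E:conc} is $\Omega_{22}\rp\bullet_{24}\rp\Omega_{44}$, which is not empty. On the other hand, $a_x\rp m\rp b_y=(x,y)_{15}$. If $(u,v)\notin E_{xy}$, this type is not in $c_u\rp c'_v$, because $\rho_0$ is a homomorphism. The right side of \eqref{E:conc} is therefore empty, and the implication fails.
\end{proof}

We turn to the representation of $\f A^+$, and write $X$ for $X^+$ until the end of this section. A \textit{block} $o$ consists of distinct \textit{left vertices} $p_x(o)$ and \textit{right vertices} $r_x(o)$, one of each for every \textit{position} $x$ in $V$. Begin with one block. For every vertex and every $x$, attach countably infinitely many new blocks that have this vertex in position $x$ on its own side, all their other vertices being new. Repeat this step countably many times.

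Let $O$, $P$, and $R$ be the resulting sets of blocks, left vertices, and right vertices. The incidence graph between vertices and blocks is a tree. In particular, two distinct vertices lie in at most one common block.

A \textit{valuation} is a partial function $q$ from $P\cup R$ to $X\cup\{*\}$ such that
\[\bigl(q(p_x(o)),\,q(r_y(o))\bigr)\in E_{xy}\]
whenever both values are defined and belong to $X$. A block is \textit{left-full} for $q$ if all its left vertices have values in $X$, and \textit{right-full} is defined analogously. An everywhere defined valuation $q$ is \textit{rich} if it satisfies the following conditions and their analogues on the right.
\begin{enumerate}
\item[(i)] It maps $P$ onto $X\cup\{*\}$.
\item[(ii)] For each $p\in P$ and $x\in V$, some block with $p$ in position $x$ is not left-full. If $q(p)\ne *$, then some such block is left-full.
\end{enumerate}

\begin{lm}\label{L:rich}
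Every finite valuation extends to a rich valuation.
\end{lm}

\begin{proof}
There are countably many requirements. Meet them one at a time, keeping the valuation finite. To obtain a prescribed value, assign it to a new vertex that shares no block with any vertex already treated.

To meet (ii) for $p$ and $x$, first give $p$ the value $*$ if it has no value. Only finitely many branches of the incidence tree at $p$ contain other treated vertices. Choose two blocks with $p$ in position $x$ that lie in none of these branches. Give the other left vertices of the first block the value $*$, and those of the second any value in $X$. None of these vertices shares a block with a treated right vertex, so the result is a valuation. The requirements on the right are met in the same way. In the end, every vertex has a value.
\end{proof}

\begin{theorem}[Representation Theorem]\label{T:rep}
The algebra $\f A^+$ is isomorphic to a Boolean monoid of relations whose unit is a Cartesian square.
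\end{theorem}

\begin{proof}
Let $Q$ be the set of rich valuations. Take layers $1,\dots,5$ to be disjoint copies of
\[P,\qquad O,\qquad Q,\qquad O,\qquad R.\]
Assign types to pairs leading from a lower layer to a higher one by the following rules, using $*$ whenever no rule applies.
\begin{itemize}
\item The pair $(p_x(o),o)$ has type $x$, and $(o,r_y(o))$ has type $y$, for $o$ in either copy of $O$.
\item The pair $(p_x(o),r_y(o))$ has type $(x,y)$.
\item The two copies of the same block form a pair of type $\bullet$.
\item The pairs $(p,q)$ and $(q,r)$ have types $q(p)$ and $q(r)$.
\item A pair $(o,q)$ in layers $2,3$ has type $\bullet$ if $o$ is left-full for $q$. A pair $(q,o)$ in layers $3,4$ has type $\bullet$ if $o$ is right-full for $q$.
\end{itemize}
The types of every triangle in layers $i<j<l$ obey the table in Definition~\ref{D:cons}. We claim, conversely, that if a pair in layers $i,l$ has type $\gamma$, and $(\alpha,\beta,\gamma)$ is consistent, then some element of layer $j$ completes the pair to a triangle with these types. Up to the symmetry between left and right, there are six cases.

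\textit{Case $124$.} The pair is $(p,o')$. If $\beta=\bullet$, use $o'$ itself. Otherwise, use any block $o\ne o'$ for which $(p,o)$ has type $\alpha$. There are infinitely many such blocks.

\textit{Case $125$.} The pair is $(p,r)$. If neither $\alpha$ nor $\beta$ is $*$, use the common block of $p$ and $r$. If just one of them is $*$, say $\beta$, there are infinitely many blocks with $p$ in position $\alpha$, and at most one contains $r$. If both are $*$, use a block containing neither vertex.

\textit{Case $123$.} The pair is $(p,q)$. If $\alpha\ne *$, condition (ii) supplies the block. If $\alpha=*$, choose $p'\ne p$ with $q(p')\ne *$. Applying (ii) with different positions shows that $p'$ lies in at least two blocks that are left-full, and in at least two that are not. At most one of these blocks contains $p$.

\textit{Case $135$.} The pair is $(p,r)$. Giving $p$ the value $\alpha$ and $r$ the value $\beta$ defines a valuation, by consistency. Apply Lemma~\ref{L:rich}.

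\textit{Case $134$.} The pair is $(p,o')$. Give $p$ the value $\alpha$. If $\beta=*$, give all right vertices of $o'$ the value $*$. If $\beta=\bullet$, give them values in $X$. Each is subject to at most one constraint, coming from $p$, and this can be met because $X$ is total. Apply Lemma~\ref{L:rich}.

\textit{Case $234$.} The pair is $(o,o')$. We assign values to the left vertices of $o$ and the right vertices of $o'$, and then apply Lemma~\ref{L:rich}. If $\alpha$ or $\beta$ is $*$, use the value $*$ throughout the corresponding side. No constraints then remain. Suppose that $\alpha=\beta=\bullet$. If $o=o'$, take a scaffold $\langle u_x:x\in V\rangle$ in $X$, and give both $p_x(o)$ and $r_x(o)$ the value $u_x$. If the two blocks are distinct and share a vertex, then every constraint involves that vertex, since the incidence graph is a tree. If they are disjoint, there is at most one constraint, for the same reason. In these last two situations, totality supplies the required values. This proves the claim.

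Observe also that, for $i<j$, every element of layer $i$ begins a pair of each type in $\Omega_{ij}$, and every element of layer $j$ ends a pair of each such type. When layer $3$ is involved, this follows from richness and Lemma~\ref{L:rich}. Otherwise, it is immediate from the construction of the blocks.

Now replace every element of every layer by infinitely many copies, which inherit the types of the pairs leading to higher layers. Let $W$ be the resulting set. Give the diagonal pairs the type $\iota$, and all remaining pairs the type $*$. Every triangle in $W$ is consistent.

The claim now holds for all $i,j,l$. It is trivial if $\alpha$ or $\beta$ is $\iota$, and it has been proved for $i<j<l$. In the remaining cases, $j\ge l$ or $i\ge j$. If $j\ge l$, then $\beta=*$, and this requires only that the middle element be different from the last. There are infinitely many middle elements that realize $\alpha$, so one of them will serve. The case $i\ge j$ is symmetric.

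Send each element $a$ of $\f A^+$ to the set of pairs in $W\times W$ whose types belong to $a$. This function preserves the Boolean operations and $\ident$. It is injective because every type occurs. It preserves relative multiplication by the consistency of all triangles and the claim.
\end{proof}

\section{A non-axiomatizability theorem}

\begin{theorem}[Equivalence Theorem]\label{T:equiv}
The algebras $\f A^+$ and $\f A^-$ satisfy the same $k$-variable sentences.
\end{theorem}

\begin{proof}
A $k$-tuple $\bar a$ in $\f A[X]$ determines an admissible coloring $\chi_{\bar a}$ of $X$, which records membership in the $2k$ sets $a_i^L$ and $a_i^R$. Let $I$ consist of the pairs of $k$-tuples, $\bar a$ from $\f A^+$ and $\bar b$ from $\f A^-$, such that
\[a_i^\circ=b_i^\circ\text{ for every $i$},\qquad\text{and}\qquad (X^+,\chi_{\bar a})\approx(X^-,\chi_{\bar b}).\]
The pair of zero tuples is in $I$, by \eqref{E:start}. We verify the two conditions of Lemma~\ref{L:bf}.

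Let $(\bar a,\bar b)$ be in $I$. Apply the definition of $\approx$ to substructures with one or two points. It follows that the same colors occur in the two structures, and that, for all $x$ and $y$, the same ordered pairs of colors occur on pairs in $E_{xy}$.

In each algebra, consider the finite Boolean subalgebra consisting of the elements whose two traces are unions of color classes. Its atoms are the color classes in the two copies of $X$, and the singletons of the remaining types. Matching these atoms gives a Boolean isomorphism that preserves $\ident$ and takes $\bar a$ to $\bar b$.

Definition~\ref{D:cons} distinguishes between individual points of $X$ in only two places. One is the rule for $\iota$, which makes the product of two atoms either empty or equal to one of the factors. The other is the requirement for $135$. It puts $(x,y)_{15}$ into the product of two color classes just in case some pair in $E_{xy}$ has those colors. Consequently, both Boolean subalgebras are closed under relative multiplication, and the isomorphism preserves it. This proves (i).

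For (ii), suppose that the $i$th entry of one tuple is replaced by an element $c$. Forgetting the traces of the old $i$th entries preserves $\approx$ and leaves at most $K/4$ colors. Apply the Extension Theorem first to $c^L$ and then to $c^R$. The two admissible sets obtained, together with $c^\circ$, determine the required element of the other algebra.
\end{proof}

\begin{theorem}[Non-axiomatizability Theorem]\label{T:main}
Suppose that
\[\{+,\,\cdot\,,\,\rp\,\}\seq\tau\seq\{+,\,\cdot\,,\,-,\,0,\,1,\,\rp\,,\,\ident,\,\operatorname{dom},\,\operatorname{ran},\,{}^+\}.\]
For every $k$, there is a countable algebra in $\mathsf R(\tau)$ that satisfies the same $k$-variable sentences as a countable algebra whose reduct to $\{+,\,\cdot\,,\,\rp\,\}$ is not representable. In particular, $\mathsf R(\tau)$ cannot be axiomatized by any set of first-order, or even infinitary, sentences with finitely many variables.
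\end{theorem}

\begin{proof}
Expand $\f A^+$ and $\f A^-$ by the terms defining domain and range. The preceding proof shows that there is a finite bound $n$ on the sizes of the one-generated subalgebras of $\f A^+$. The partial sums of the relative powers $a,a^2,a^3,\dots$ increase strictly until they become constant. In the representation of Theorem~\ref{T:rep}, the term $a+a^2+\dots+a^n$ therefore defines transitive closure. Expand both algebras by this term as well, and pass to the reducts to $\tau$.

Replacing operations by their defining terms introduces no new variables. The resulting algebras therefore satisfy the same $k$-variable sentences, by Theorem~\ref{T:equiv}. The first is representable, by Theorem~\ref{T:rep}, and the stated reduct of the second is not, by Theorem~\ref{T:nonrep}.
\end{proof}

Finitely many variables do not suffice even if the axioms are required only to yield the valid equations.

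\begin{cor}
For every $k$, there is an equation true in all Boolean monoids of relations that does not follow from the set of all $k$-variable sentences true in them.
\end{cor}

\begin{proof}
Add to the right side of \eqref{E:conc} the terms
\[d\rp\Bigl((a_x\rp s)\cdot-\sum_u c_u\Bigr)\rp 1\qquad\text{and}\qquad 1\rp\Bigl((s'\rp b_y)\cdot-\sum_v c'_v\Bigr)\rp d'\]
for all $x$ and $y$. The resulting inequality, which can be written as an equation, holds in Boolean monoids of relations without the hypotheses \eqref{E:prem}. Indeed, if one of the elements $u_x$ or $v_y$ in the proof of Theorem~\ref{T:nonrep} cannot be chosen, then $(z,z')$ belongs to one of the new terms. For the elements of $\f A^-$ used in that proof, all the new terms are empty. The equation therefore fails in $\f A^-$, although this algebra satisfies every $k$-variable sentence true in the representable algebra $\f A^+$.
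\end{proof}

The absence of converse is used in an essential way. The algebras above record whether a pair in $E_{xy}$ leads from one admissible set to another. With converse, they would also have to contain the image of each admissible set under $E_{xy}$, and the Extension Theorem gives no control over these images. The method therefore does not decide the problem of Hirsch and Hodkinson for relation algebras themselves.

\end{document}
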